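# Regularity and projective dimension of symmetric ideals: counterexamples, undecidability and linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le, Nagel, Nguyen and Römer conjectured that regularity and projective dimension are eventually linear in $n$ along every symmetric chain of homogeneous ideals in $c\times n$ variables. We disprove both conjectures over every field, for every $c\ge2$. In characteristic zero they fail for edge ideals, both invariants can detect whether $n$ is prime, and eventual linearity is undecidable. We then prove that both conjectures hold up to a bounded error for all chains that are homogeneous in each column, including all monomial chains. For these chains the rescaled convex hull of the Betti table converges to a lattice polygon. For arbitrary homogeneous chains, the running maximum of the projective dimension is linear up to a bounded error.

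## 1. Introduction

Let $k$ be a field, $A=k[x_1,\dots,x_c]$ and $R_n=A^{\otimes n}=k[x_{ij}: i\in[c],\,j\in[n]]$. An injection $\iota:[m]\to[n]$ induces a map $R_m\to R_n$ by $x_{ij}\mapsto x_{i\iota(j)}$.

A sequence of homogeneous ideals $I_n\subseteq R_n$ is a *Sym-invariant chain* if $\iota(I_m)\subseteq I_n$ for all injections $\iota$. It is an *Inc-invariant chain* if this holds for all increasing $\iota$. It is *column-graded* if each $I_n$ is homogeneous in each column separately. Monomial ideals, ideals of minors and ideals of subschemes of $(\mathbb P^{c-1})^n$ are column-graded.

Write $\operatorname{reg}_n$ and $\operatorname{pd}_n$ for the Castelnuovo–Mumford regularity and the projective dimension of $R_n/I_n$.

**Conjecture** (Le–Nagel–Nguyen–Römer [11, 12]). *For every Inc-invariant chain of proper ideals, and so for every Sym-invariant one, $\operatorname{reg}_n$ and $\operatorname{pd}_n$ are linear functions of $n$ for $n\gg0$.*

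Other invariants of such chains do behave regularly. The equivariant Hilbert series is rational and the codimension is eventually linear [16]. Draisma, Eggermont and Farooq [2] proved that the number of orbits of components of a Sym-invariant chain is eventually a quasipolynomial, and they single out the conjecture above as an open problem. It is surveyed in [9] and was still stated as a conjecture in August 2026 [7].

**Previous results.** A linear upper bound for $\operatorname{reg}_n$ is proved in [11], together with the regularity conjecture in some cases, such as Artinian chains. For $c=1$ both conjectures are known for:

- Sym-invariant monomial chains (Murai [15]; for regularity also Raicu [18]);
- Inc-invariant chains of edge ideals [6, 8];
- general symmetric ideals [20].

For Inc-invariant monomial chains with $c=1$, Le and Nguyen [13] proved that $\operatorname{reg}_n/n$ converges, and that $\operatorname{pd}_n$ is eventually linear if the chain is saturated. For $\mathrm{GL}_n$-equivariant chains the conjectures hold in characteristic zero [19], and for $c=1$ in positive characteristic [3]. To my knowledge, for $c\ge 2$ even the convergence of $\operatorname{reg}_n/n$ for monomial chains was open.

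### Counterexamples

**Theorem A.** *Let $\operatorname{char}k\ne2$. There is a Sym-invariant chain of squarefree monomial ideals such that, for all $n\geq 1$,*
$$(\operatorname{reg}_n,\operatorname{pd}_n)=\begin{cases}(n+1,\ (c-1)n)& n\text{ even},\\ (n+2,\ (c-1)n-2)& n\text{ odd}.\end{cases}$$
*One can take $c=12$. With a larger $c$, one can take all $I_n$ to be edge ideals.*

The failure goes far beyond periodicity. Let $\mathbb N=\{0,1,\dots\}$. Call $P:\mathbb N^r\to k$ a *recurrence* if
$$P(a)=\phi(\lambda^a),\qquad \lambda^a=\lambda_1^{a_1}\cdots\lambda_r^{a_r},$$
where the $\lambda_i$ are units of a finite-dimensional commutative $k$-algebra $\Lambda$ and $\phi\neq0$ is a linear form on $\Lambda$.

Every nonzero function given by an integer polynomial is a recurrence. Indeed, take $\lambda_i=1+\epsilon_i$ in a truncated polynomial ring, so that $\lambda^a=\sum_b\binom ab\epsilon^b$, and expand the polynomial in the basis $\binom ab$.

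Put $\chi_P(m)=1$ if $P$ has a zero with $a_1+\dots+a_r=m$, and $\chi_P(m)=0$ otherwise.

**Theorem B.** *Let $P$ be a recurrence over any field $k$.*

1. *Put $e=\dim\Lambda+2r-1$. There is an explicit column-graded Sym-invariant chain with $c=3$, generated by $I_4$ for $n\ge 4$, such that for all $n\ge3$*
$$\operatorname{reg}_n=en+\chi_P(n-1),\qquad \operatorname{pd}_n=3n-2+\chi_P(n-1).$$
2. *If $P(0)\ne0$, there are a Sym-invariant chain with $c=2$ and an integer $b$ such that $\operatorname{reg}_n\le2rn+b$ and $\operatorname{pd}_n\le2n$ for $n\gg0$. In each inequality, equality holds if and only if $\chi_P(n)=1$.*

**Corollary.**

1. *Both conjectures are false over every field, for every $c\ge2$.*
2. *In characteristic zero there is a Sym-invariant chain with $c=3$ such that, for $n\ge3$,*
$$(\operatorname{reg}_n,\operatorname{pd}_n)=\begin{cases}(10n,\ 3n-2)& n\text{ prime},\\(10n+1,\ 3n-1)& n\text{ composite}.\end{cases}$$
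*Neither invariant is eventually a quasipolynomial, and the Poincaré series $\sum_{i,n}\beta_i(R_n/I_n)s^iq^n$ is not rational.*
3. *No algorithm decides, from generators of a Sym-invariant chain over $\mathbb Q$ with $c=3$, whether $\operatorname{reg}_n$ is eventually linear. The same holds for $\operatorname{pd}_n$.*

### Linear growth

For column-graded chains, only the constant term can misbehave.

**Theorem C.** *For every column-graded Inc-invariant chain of proper ideals, over any field, there are integers $a,b$ with*
$$\operatorname{reg}_n=an+O(1),\qquad\operatorname{pd}_n=bn+O(1).$$
*More precisely, there is a convex lattice polygon $\Pi$, possibly degenerate, such that the convex hull of $\{(i,j):\beta_{ij}(R_n/I_n)\ne0\}$ is at bounded Hausdorff distance from $n\Pi$.*

By Theorem B(1), the error terms need not be eventually periodic.

**Theorem D.** *For every Inc-invariant chain of proper homogeneous ideals, over any field, there is an integer $b$ with $\max_{m\le n}\operatorname{pd}_m=bn+O(1)$.*

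We do not settle the conjectures for $c=1$. We also leave open whether Theorem C holds without the column grading.

The counterexamples arise from monodromy. A family of subschemes $Y\subseteq\mathbb A^c$ can act on an extremal syzygy of $Y$, and it then acts on the corresponding syzygy of $Y^n$ by an $n$-th tensor power. Torsion line bundles produce periodicity in a similar way in work of Cutkosky and Herzog [1] on a different problem.

We compute depth and regularity by local cohomology, and use $\operatorname{pd}_n=cn-\operatorname{depth}R_n/I_n$.

## 2. Proof of Theorem A

Let $K$ be a triangulation of $\mathbb{RP}^2$, and let $\pi:\tilde K\to K$ be its double cover by a sphere. Identify the vertex set of $\tilde K$ with $[c]$. For the six-vertex triangulation, $\tilde K$ is the icosahedron and $c=12$.

The preimage of a nonempty face $\sigma\in K$ consists of two disjoint simplices $\sigma',\sigma''$. Let $B_\sigma$ be the Stanley–Reisner ring of this preimage, regarded as a quotient of $A$. Define
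$$I_n=\bigcap_{\sigma}\ker\big(R_n\to B_\sigma^{\otimes n}\big).$$
This is a Sym-invariant chain of squarefree monomial ideals.

Consider a monomial whose $j$-th column has support $F_j\subseteq[c]$, and put $\tau=\bigcup_j\pi(F_j)$. It is nonzero in $B_\sigma^{\otimes n}$ exactly when every $F_j$ lies in $\tilde K$ and $\tau\subseteq\sigma$. If $K$ is flag, for example a barycentric subdivision, then so is $\tilde K$. In that case $I_n$ is generated by squarefree quadratic monomials, so it is an edge ideal.

The cell decomposition dual to $K$ has one $p$-cell for each face with $3-p$ vertices. Its incidence numbers and the natural surjections define a complex
$$C^0\to C^1\to C^2,\qquad C^p=\bigoplus_{|\sigma|=3-p}B_\sigma^{\otimes n}.$$
In the multidegree of a nonconstant monomial outside $I_n$, this is the cochain complex of the closed dual cell of $\tau$. In multidegree $0$ it is the cochain complex of $\mathbb{RP}^2$. Both spaces are $k$-acyclic because $\operatorname{char}k\ne2$. Hence $C^\bullet$ resolves $R_n/I_n$, and there is a $\mathbb Z^{cn}$-graded spectral sequence
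$$E_1^{pq}=H^q_{\mathfrak m}(C^p)\ \Rightarrow\ H_{\mathfrak m}^{p+q}(R_n/I_n).$$

We have exact sequences, natural in $\sigma$,
$$0\to B_\sigma\to k[x_i:i\in\sigma']\oplus k[x_i:i\in\sigma'']\to\mathcal L_\sigma\to0,$$
where $\mathcal L_\sigma$ is the line of functions on $\{\sigma',\sigma''\}$ modulo constants. These lines form the sign local system $\mathcal L$ on $\mathbb{RP}^2$. So the local cohomology of $B_\sigma$ consists of:

- the line $\mathcal L_\sigma$, in cohomological degree $1$ and multidegree $0$;
- one line in cohomological degree $|\sigma|$ and multidegree $-\alpha$, for each $\alpha\in\mathbb N^c$ with support $\sigma'$ or $\sigma''$.

The Künneth formula now gives $E_1$.

**Multidegree zero.** Only the row $q=n$ is nonzero. It is the cochain complex of $\mathbb{RP}^2$ with coefficients in $\mathcal L^{\otimes n}$. Its cohomology is one-dimensional, in degree $0$ for even $n$ and in degree $2$ for odd $n$. It therefore contributes to $H^n_{\mathfrak m}$ for even $n$ and to $H^{n+2}_{\mathfrak m}$ for odd $n$, in internal degree $0$.

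**Nonzero multidegrees.** Such a multidegree occurs for at most one $\sigma$, so nothing cancels. If it has $s\ge1$ nonzero columns, it contributes to $H^i_{\mathfrak m}$ with
$$i=(3-|\sigma|)+s|\sigma|+(n-s)=n+2+(s-1)(|\sigma|-1)\ge n+2.$$
Its internal degree $j$ is at most $-s|\sigma|$, so $i+j\le n+3-|\sigma|-s\le n+1$. Both bounds are attained when $s=|\sigma|=1$.

Thus depth and regularity are $n$ and $n+1$ for even $n$, and both equal $n+2$ for odd $n$. ∎

## 3. Proof of Theorem B and the Corollary

### 3.1. A sequence of modules

Let $V$ have basis $v_1,\dots,v_r$, and let $W$ have basis $p_1,\dots,p_r,q_1,\dots,q_r$. Let $\pi_p:W\to V$ send $p_i\mapsto v_i$ and $q_i\mapsto0$, and define $\pi_q$ symmetrically. Put
$$E_m=\big((\Lambda/k)\otimes V^{\otimes m}\big)\oplus V^{\otimes m},$$
$$\psi:\Lambda\otimes W^{\otimes m}\to E_m,\qquad \alpha\otimes w\mapsto\big(\bar\alpha\otimes\pi_p^{\otimes m}w,\ \phi(\alpha)\,\pi_q^{\otimes m}w\big).$$

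Let $L\subseteq\Lambda\otimes W$ be the $\Lambda$-span of the elements $p_i+\lambda_iq_i$. For $J\subseteq[m]$, let
$$L_J\subseteq(\Lambda\otimes W)^{\otimes_\Lambda m}=\Lambda\otimes W^{\otimes m}$$
be the tensor product with $L$ in the positions of $J$ and $\Lambda\otimes W$ elsewhere. With $S_m=k[u_1,\dots,u_m]$, define
$$F_m=S_m\otimes\Lambda\otimes W^{\otimes m},\qquad \mathcal K_m=S_m\otimes\ker\psi,\qquad \mathcal R_m=\sum_ju_jS_m\otimes L_{\{j\}}.$$
Finally, put $M_m=F_m/(\mathcal K_m\cap\mathcal R_m)$. This is an $\mathbb N^m$-graded $S_m$-module generated in degree $0$.

**Lemma 3.1.** *For $m\ge2$ we have $\operatorname{reg}M_m=\chi_P(m)$ and $\operatorname{pd}M_m=m-1+\chi_P(m)$. For $m\le1$ we have $\operatorname{reg}M_m=0$.*

*Proof.* For $m\le1$ the relations are linear and there is at most one variable, so the claim is clear. Let $m\ge2$.

If $J\ne[m]$, then $\psi(L_J)=E_m$. Indeed, filling the positions outside $J$ with $p$'s gives the first summand of $E_m$. Filling them with $q$'s gives the second, because the $\lambda_i$ are units.

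On $L_{[m]}$, the map $\psi$ is a direct sum, over sequences $(i_1,\dots,i_m)\in[r]^m$, of the maps
$$\Lambda\to(\Lambda/k)\oplus k,\qquad\alpha\mapsto(\bar\alpha,\phi(\alpha\lambda^a)).$$
Here $a_i$ counts the occurrences of $i$ in the sequence. This map is bijective if $P(a)\ne0$. Otherwise its kernel and cokernel are both nonzero.

Since $\psi(L_{\{j\}})=E_m$, there is an exact sequence
$$0\to M_m\to F_m/\mathcal K_m\oplus F_m/\mathcal R_m\to E_m\to0,$$
where $F_m/\mathcal K_m$ is free and every $u_j$ kills $E_m$.

The module $F_m/\mathcal R_m$ is the $m$-th tensor power over $\Lambda$ of $(\Lambda\otimes W)[u]/uL[u]$. So its $h$-th Koszul homology is $\bigoplus_{|J|=h}L_J$. That of $E_m$ is $\bigoplus_{|J|=h}E_m$. Both lie in internal degree $h$, and the map between them is $\psi$.

By the long exact sequence, $\operatorname{Tor}_h(M_m,k)$ lies in degree $h$, with the single exception
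$$\operatorname{Tor}_{m-1}(M_m,k)_m=\operatorname{coker}(\psi|L_{[m]}).$$
Moreover $\operatorname{Tor}_m(M_m,k)=\ker(\psi|L_{[m]})$. Finally $\operatorname{Tor}_{m-1}(M_m,k)\ne0$, because $\dim L_J=2\dim E_m$ when $|J|=m-1$. ∎

A *word* is a tensor product of basis vectors of $W$.

**Lemma 3.2.** *For $m\ge3$, the module $\mathcal K_m\cap\mathcal R_m$ is generated by tensor products of an element of $\mathcal K_3\cap\mathcal R_3$, placed in three positions, with a word in the other positions.*

*Proof.* The module $\mathcal R_m$ is generated by elements with $u_j\alpha(p_i+\lambda_iq_i)$ in position $j$ and a word elsewhere. Those whose word contains both a $p$ and a $q$ have the required form.

For a fixed index sequence $(i_1,\dots,i_m)$, the remaining generators are of two kinds. Let $X_j(\alpha)$ be the one whose word consists of $p$'s. Let $Y_j(\alpha)$ be the one whose word consists of $q$'s, with coefficient $\alpha\lambda_{i_j}^{-1}$. With $v=v_{i_1}\otimes\dots\otimes v_{i_m}$, their images in $S_m\otimes E_m$ are $u_j(\bar\alpha\otimes v,0)$ and $u_j(0,\phi(\alpha)v)$.

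Hence the combinations of these elements that lie in $\mathcal K_m$ are generated by
$$X_j(1),\qquad Y_j(\alpha)\ \ (\alpha\in\ker\phi),\qquad u_hX_j(\alpha)-u_jX_h(\alpha),\qquad u_hY_j(\alpha)-u_jY_h(\alpha).$$
All of these have the required form. ∎

### 3.2. Proof of Theorem B(1)

Let $A=k[u,x,y]$, and identify the vector space $k[x,y]_e$ with $W\oplus\Lambda$. Put $O=k[x,y]_{<e}$. Then
$$A'=A/(x,y)^{e+1}=k[u]\otimes(O\oplus W\oplus\Lambda).$$
So $A'^{\otimes n}$ is a direct sum of free $S_n$-modules, one for each assignment of a type $O$, $W$ or $\Lambda$ to every column. Let $I_n\subseteq R_n$ be the preimage of the sum of the following submodules.

- Every summand with at least two columns of type $\Lambda$.
- In every summand with exactly one column of type $\Lambda$ and $m$ columns of type $W$, the submodule
$$(\mathcal K_m\cap\mathcal R_m)\otimes k[u]\otimes O[u]^{\otimes(n-1-m)}\ \subseteq\ F_m\otimes k[u]\otimes O[u]^{\otimes(n-1-m)}.$$

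Multiplication by $x$ or $y$ kills $W\oplus\Lambda$ and maps $O$ into $O\oplus W\oplus\Lambda$. Also $\mathcal K_m\otimes W[u]\subseteq\mathcal K_{m+1}$ and $\mathcal R_m\otimes W[u]\subseteq\mathcal R_{m+1}$. Therefore $I_n$ is an ideal. It is symmetric and column-graded, and $I_n\subseteq I_{n+1}$ because $1\in O$. By Lemma 3.2, the images of $I_4$ generate $I_n$ for $n\geq4$.

The ring $R_n/I_n$ is finite over $S_n$, so its depth and regularity can be computed over $S_n$. As an $S_n$-module it is a direct sum of:

- free modules generated in degrees at most $en$;
- copies of $M_m\otimes_{S_m}S_n$ with $m\le n-2$, generated in degrees at most $en-1$;
- $n$ copies of $M_{n-1}\otimes_{S_{n-1}}S_n$, generated in degree $en$.

By Lemma 3.1, for $n\ge3$ its regularity is $en+\chi_P(n-1)$ and its depth is $2-\chi_P(n-1)$. ∎

### 3.3. Proof of Theorem B(2)

Now let $A=k[x,y]$, $f=x^ry^r$, $e=2r$ and $B_0=A/(f)$. The space $(B_0)_e$ has basis $p_i=x^{r+i}y^{r-i}$ and $q_i=x^{r-i}y^{r+i}$ for $1\le i\le r$. Put
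$$B_1=B_0/(x^rB_0)_{>e},\qquad B_2=B_0/(y^rB_0)_{>e},$$
$$B_3=(\Lambda\otimes B_0)\big/\big((B_0)_{>e},\ q_1-\lambda_1p_1,\dots,q_r-\lambda_rp_r\big).$$
The rings $B_1$ and $B_2$ have regularity $e$. Their socles are spanned by the $p_i$ and by the $q_i$ respectively, and equal the degree-$e$ parts of $H^0_{\mathfrak m}$.

Since $P(0)\neq0$, we have $\Lambda=\ker\phi\oplus k$. So the natural map
$$X_n=(\ker\phi\otimes B_1^{\otimes n})\oplus B_2^{\otimes n}\longrightarrow Y_n=B_3^{\otimes_\Lambda n}$$
is surjective. Let $N_n$ be its kernel.

The module $X_n$ has regularity $en$ and socle $H^0_{\mathfrak m}(X_n)_{en}$. The module $Y_n$ has finite length and top degree $en$. The map from the socle of $X_n$ to $(Y_n)_{en}$ is a direct sum, over sequences in $[r]^n$, of the maps
$$\ker\phi\oplus k\to\Lambda,\qquad(\alpha,\gamma)\mapsto\alpha+\gamma\lambda^a.$$
Its kernel is the socle of $N_n$, and its cokernel is $H^1_{\mathfrak m}(N_n)_{en}$. All other groups $H^i_{\mathfrak m}(N_n)_j$ with $i+j>en$ vanish. Consequently:

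- if $\chi_P(n)=1$, then $\operatorname{depth}N_n=0$ and $\operatorname{reg}N_n=en+1$;
- if $\chi_P(n)=0$, then $\operatorname{depth}N_n>0$ and $\operatorname{reg}N_n\le en$.

Submodules of finitely generated FI-modules over $(R_n)_n$ are finitely generated [17, Theorem 6.15]. So finitely many homogeneous elements, and their images under injections, generate all the $N_n$. Let $d$ bound their degrees, and replace $N_n$ by $(N_n)_{\ge d}$. This preserves the two statements above for $n\gg0$. There are now an $m\ge2$ and elements $g_1,\dots,g_s\in(N_m)_d$ whose images generate $N_n$ for all $n\ge m$.

Let $f_j$ be the copy of $f$ in column $j$, and put $\mathfrak f=(f_1,\dots,f_n)$. For some large $h$, choose distinct monomials $\mu_1,\dots,\mu_s$ of degree $h$ in $f_1,\dots,f_m$, each with strictly increasing positive exponents.

The module $\mathfrak f^h/\mathfrak f^{h+1}$ is free over $B_0^{\otimes n}$ on the monomials of degree $h$ in the $f_j$. Send $\iota(\mu_i)$ to $\iota(g_i)$ for each injection $\iota:[m]\to[n]$, and send all other monomials to $0$. This is well defined because the $\iota(\mu_i)$ are distinct, and it commutes with injections.

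The kernels $I_n$ of the resulting maps $\mathfrak f^h\to N_n$ form a Sym-invariant chain of homogeneous ideals. For $n\geq m$ we have
$$0\to N_n(d-eh)\to R_n/I_n\to R_n/\mathfrak f^h\to0.$$
The last ring has depth $n$ and regularity at most $(e-1)n+eh$. The claim follows with $b=eh-d+1$. ∎

### 3.4. Proof of the Corollary

(2) Take $P=a_1a_2+a_1+a_2+3-a_3$. It vanishes exactly when
$$a_1+a_2+a_3+1=(a_1+2)(a_2+2).$$
So $\chi_P(n-1)=1$ exactly when $n$ is composite. For $\Lambda$ take the monomial quotient of $k[\epsilon_1,\epsilon_2,\epsilon_3]$ with basis $1,\epsilon_1,\epsilon_2,\epsilon_1\epsilon_2,\epsilon_3$. Then $e=10$.

If the Poincaré series were rational, so would be $\sum_{i,n}\beta_{3n-i}(R_n/I_n)s^iq^n$, and hence so would be its coefficient of $s^1$. For $n\ge3$, the coefficients of that series in $q$ vanish exactly at the primes. This contradicts the Skolem–Mahler–Lech theorem, which says that the zero set of a linear recurrence sequence in characteristic zero is eventually periodic [10].

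(1) Apply Theorem B(2) to the polynomial above in characteristic zero, and to $P(a)=a+1$ in positive characteristic. In both cases $\chi_P$ takes each of its two values infinitely often. Adding unused rows does not change Betti numbers.

(3) Given $Q\in\mathbb Z[a_1,\dots,a_h]$, put
$$P=Q^2+(a_1+\dots+a_h+b-b')^2.$$
If $Q$ has no zero in $\mathbb N^h$, then $\chi_P=0$. Otherwise $\chi_P(m)=1$ for all large even $m$ and $\chi_P(m)=0$ for all odd $m$. The ideal $I_4$ in Theorem B(1) is computable from $P$. So an algorithm for eventual linearity would decide whether $Q$ has a zero in $\mathbb N^h$, which is impossible [14]. ∎

## 4. Proof of Theorem C

We show that a finite product of difference operators annihilates $R/I$. We then remove these operators one at a time, keeping control of the growth rate.

We use two known facts.

- Every Inc-invariant chain is generated by finitely many polynomials and their images under increasing maps [5, 16]. Hence such chains satisfy the ascending chain condition.
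- For a suitable lexicographic order, the initial ideals of an Inc-invariant chain form an Inc-invariant chain [16, Lemma 7.1].

We may assume that $k$ is algebraically closed. Put $R_0=k$ and $I_0=0$.

### 4.1. Shifts and difference operators

The exponents in the minimal generators of $\operatorname{in}(I_n)$ are bounded independently of $n$. By the Taylor resolution and semicontinuity, there is a $D$ such that $\operatorname{Tor}^{R_n}(R_n/I_n,k)$ lies in column degrees $\{0,\dots,D\}^n$ for every $n$. Put
$$\bar A=A/A_{>D},\qquad\Omega=\{0,\dots,c\}\times\{0,\dots,D\}.$$

A *module* $N$ is a sequence of finitely generated $\mathbb N^n$-graded $R_n$-modules $N_n$, for $n\ge0$, with functorial semilinear maps along increasing injections. These maps preserve column degrees and give new columns degree $0$. A *complex* is a bounded complex of modules.

For a complex $N$, let $\Theta_nN$ be the part of the Koszul complex of $N_n$, on all $cn$ variables, that lies in column degrees $\{0,\dots,D\}^n$. It is finite-dimensional. It is bigraded by homological degree $i$ and total internal degree $j$.

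Fix a real linear form $\theta(i,j)=\alpha i+\beta j$, and set
$$\nu_n(N)=\max\{\theta(i,j):H_i(\Theta_nN)_j\ne0\},$$
with $\max\emptyset=-\infty$. For $N=R/I$, the forms $j-i$ and $i$ give $\operatorname{reg}_n$ and $\operatorname{pd}_n$.

Define the *shift* $\Sigma N$ by letting $(\Sigma N)_n$ be $N_{1+n}$ modulo the elements of degree greater than $D$ in the first column. The ring $R_n$ acts through the last $n$ columns, and $\bar A$ acts through the first. The degree in the first column becomes an *auxiliary* grading, which is not counted in $j$.

For a complex $W$ of graded $\bar A$-modules, let $\operatorname{Kos}W$ be the part of its Koszul complex on $x_1,\dots,x_c$ in auxiliary degrees at most $D$. Adding the auxiliary degree back into $j$, we have
$$\Theta_{n+1}N=\operatorname{Kos}(\Theta_n\Sigma N).$$

**Lemma 4.1.** *Each of $\nu_n(\Sigma N)$ and $\nu_{n+1}(N)$ is at most the other plus a constant depending only on $c$, $D$ and $\theta$.*

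*Proof.* In auxiliary degree $d$, the complex $\operatorname{Kos}W$ has a filtration with quotients $\bigwedge^pk^c\otimes W_{d-p}[p]$ for $0\le p\le c$. This bounds $\nu_{n+1}(N)$. The term with $p=0$ is $W_d$, so the other bound follows by induction on $d\le D$. ∎

For $f\in\bar A$, let $[f]:N\to\Sigma N$ insert a new first column and multiply by $f$ in that column. For a subspace $U\subseteq\bar A$ spanned by monomials, put
$$\Delta_UN=\operatorname{cone}(U\otimes N\to\Sigma N),\qquad u\otimes g\mapsto[u]g.$$
The functors $\Sigma$ and $\Delta_U$ preserve short exact sequences, cones and acyclic complexes.

The induction on leading coefficients in the next lemma follows the pattern of [16] and of the Shift Theorem in [2].

**Lemma 4.2.** *There are $U_1,\dots,U_s$ such that $\Delta_{U_s}\cdots\Delta_{U_1}(R/I)$ is acyclic.*

*Proof.* Fix a degree-compatible monomial order on $A$. For a chain $J$, filter $\Sigma(R/J)$ by the submodules $\sum_{w'\le w}\operatorname{im}[w']$, where $w,w'$ are monomials. The successive quotients have the form $R/J^w$ for chains $J^w\supseteq J$, possibly improper.

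By the ascending chain condition and König's lemma, only finitely many chains arise from $I$ by iterating the operations $J\mapsto J^w$. List them as $J_1=I,J_2,\dots,J_s$, so that strict inclusion increases the index. Let $U_i$ be spanned by the $w$ with $J_i^w=J_i$.

For $h\ge i$, the complex $\Delta_{U_i}(R/J_h)$ has a filtration with quotients
$$\operatorname{cone}(R/J_h\to R/J_h^w)\quad(w\in U_i),\qquad\quad R/J_h^w\quad(w\notin U_i).$$
Each quotient is acyclic or involves only modules $R/J_{h'}$ with $h'>i$. By descending induction on $i$, the complex $\Delta_{U_s}\cdots\Delta_{U_i}(R/J_h)$ is acyclic for all $h\ge i$. ∎

### 4.2. Removing one operator

**Proposition 4.3.** *Suppose that $\nu_n(\Delta_UN)\le a'n+O(1)$. Then one of the following holds.*

1. *$\nu_n(N)\le a'n+O(1)$.*
2. *$1\in U$, and $\nu_n(N)=an+b$ for $n\gg0$, for some $a\in\theta(\Omega)$ with $a>a'$ and some $b$.*

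*Proof.* If $U=0$, then (1) holds by Lemma 4.1. Assume $U\ne0$, and write $\nu_n=\nu_n(N)$.

**Step 1: commuting operators.** Put $X=\Theta_nN$, $W=\Theta_n\Sigma N$ and $W'=\Theta_n\Sigma^2N$. Inserting $f$ as a new leftmost column gives maps $[f]:X\to W$ and $[f]:W\to W'$. The second is $\bar A$-linear when $\bar A$ acts on $W'$ through the second column.

The resulting maps
$$U\otimes X\to W,\qquad U\otimes W\to W'$$
have cones $\Theta_n\Delta_UN$ and $\Theta_n\Sigma\Delta_UN$. By the hypothesis and Lemma 4.1, there is a constant $C$ such that both maps are isomorphisms on homology in all bidegrees with
$$\theta>\rho_n:=a'n+C.$$
Call these bidegrees *high*. Let $G_n$ be the high part of $H(X)$. The high part of $H(W)$ is then $U\otimes G_n$.

Let $u$ run over the monomials in $U$. The formula
$$[f]g=\sum_u[u]\,T_{f,u}\,g\tag{4.1}$$
defines bidegree-preserving operators $T_{f,u}$, both on $G_n$ and on the high part of $H(W)$.

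Let $[f']_2:W\to W'$ insert $f'$ as the second column. Then $[f][f']=[f']_2[f]$ on $X$. So for $g\in G_n$,
$$[f][f']g=\sum_u[f']_2[u]\,T_{f,u}g=\sum_u[u][f']\,T_{f,u}g.$$
Therefore $T_{f,u}[f']=[f']T_{f,u}$. Taking $f'\in U$ shows that $T_{f,u}$ acts on $U\otimes G_n$ as $1\otimes T_{f,u}$. For general $f'$ we have $[f']=\sum_{u'}u'\otimes T_{f',u'}$, so all the operators $T_{f,u}$ commute.

The $\bar A$-module structure on $U\otimes G_n$ is
$$f\cdot(u\otimes g)=\sum_{u'}u'\otimes T_{fu,u'}\,g.\tag{4.2}$$
(The $T_{f,u}$ play the role of coordinates on a chart of a multigraded Hilbert scheme [4]. The commutation argument resembles the Razmyslov–Zubrilin trick in PI theory.)

**Step 2: a spectral sequence.** For fixed $j$, the high values of $i$ form a ray, all of $\mathbb Z$, or the empty set. Let $\tau W$ be the canonical truncation of $W$ that keeps exactly the high homology. There is a natural map $\tau W\to W$ if $\alpha\ge0$, and $W\to\tau W$ if $\alpha<0$.

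Consider the spectral sequence
$$E^2_{pq}=H_p\operatorname{Kos}(U\otimes G_{n,q})\ \Rightarrow\ H_{p+q}\operatorname{Kos}(\tau W),\tag{4.3}$$
where $G_{n,q}$ is the part of $G_n$ in homological degree $q$.

The map $U\otimes\tau W\to\tau W'$ is an $\bar A$-linear quasi-isomorphism, so it induces an isomorphism of the corresponding spectral sequences. Thus (4.1) defines operators on every page and on the filtered abutment. They commute with the differentials, and on $E^2$ they are induced by the operators on $G_n$.

The cone of the map between $\tau W$ and $W$ has homology only where $\theta\le\rho_n+|\alpha|$. By the filtration in Lemma 4.1, there is a constant $\kappa\ge0$, independent of $n$, such that the abutment of (4.3) agrees with $G_{n+1}$ wherever $\theta>\rho_{n+1}+\kappa$. This identification respects the operators, by naturality of (4.1).

**Step 3: convexity.** We prove the following statement.

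> $(*)$ If $n\ge1$ and $\nu_n>\rho_n+\kappa$, there is a $\sigma\in\theta(\Omega)$ such that $\nu_n-\nu_{n-1}\le\sigma$, and such that $\sigma\le\nu_{n+1}-\nu_n$ if $\sigma\ge a'$.

Decompose $G_n$ and the pages of (4.3) into simultaneous generalized eigenspaces, indexed by $t=(t_{f,u})$. Let $G_n^t$ be the $t$-part of $G_n$, and let $\nu_n^t$ be the maximum of $\theta$ on its bidegrees.

Suppose $G_n^t\ne0$. By (4.2), a composition series of any bigraded piece $G'$ of $G_n^t$ filters $U\otimes G'$ by copies of one graded $\bar A$-module $B_t$. This module is the space $U$ with $f\cdot u=\sum_{u'}t_{fu,u'}u'$, so it depends only on $t$. Since $[u]=u\cdot[1]$, it is generated in degree $0$. In particular $1\in U$. Put
$$\sigma_t=\max\{\theta(p,d):H_p(\operatorname{Kos}B_t)_d\ne0\}\in\theta(\Omega).$$

We claim that the maximum of $\theta$ on the $t$-part of $E^\infty$ is $\nu_n^t+\sigma_t$. The upper bound already holds on $E^2$.

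For the lower bound, choose $(p,d)$ attaining $\sigma_t$ and $(q,j)$ attaining $\nu_n^t$. If $\alpha\ge0$, we may assume that $p$ is the largest index with $H_p(\operatorname{Kos}B_t)_d\ne0$, and that $q$ is the largest index with $(G_n^t)_{q,j}\ne0$. If $\alpha<0$, they are the smallest such indices.

The spectral sequence splits according to $(t,d,j)$. In our summand, $E^2$ is supported in a quadrant with corner $(p,q)$. The corner is nonzero, because $H_p\operatorname{Kos}(-)_d$ is left exact (if $\alpha\ge0$) or right exact (if $\alpha<0$) on modules filtered by copies of $B_t$. Differentials have bidegree $(-r,r-1)$ with $r\ge2$, so none enters or leaves the corner. This proves the claim.

Now choose $t$ with $\nu_n^t=\nu_n$. The spectral sequence for $n-1$ shows that $G_{n-1}^t\ne0$ and $\nu_n\le\nu_{n-1}+\sigma_t$. If $\sigma_t\ge a'$, then $\nu_n+\sigma_t>\rho_{n+1}+\kappa$, and the spectral sequence for $n$ gives $\nu_{n+1}\ge\nu_n+\sigma_t$. This proves $(*)$.

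**Step 4: conclusion.** Suppose that $\nu_n-a'n$ is unbounded above. Choose $n\ge1$ with $\nu_n>\rho_n+\kappa$ and $\nu_n-\nu_{n-1}>a'$. By $(*)$, the same two conditions hold for $n+1$.

So for all $m\ge n$ there is a $\sigma_m\in\theta(\Omega)$ with
$$a'<\nu_m-\nu_{m-1}\le\sigma_m\le\nu_{m+1}-\nu_m.$$
The sequence $(\sigma_m)$ is nondecreasing and takes finitely many values, so it is eventually constant. This gives (2). ∎

### 4.3. Completion of the proof

Let $M=R/I$ and $N^{(i)}=\Delta_{U_i}\cdots\Delta_{U_1}M$, with the $U_i$ from Lemma 4.2. Start with $a_s=0$ and apply Proposition 4.3 repeatedly. We obtain numbers $a_0\ge\dots\ge a_s=0$ in $\theta(\Omega)$ with
$$\nu_n(N^{(i)})\le a_in+O(1),$$
and alternative (2) holds for $N^{(i)}$ whenever $a_i>a_{i+1}$. Put $a=a_0$. We show that
$$\nu_n(M)=an+O(1).\tag{4.4}$$
Only the lower bound remains. If $a=0$, it follows from $\beta_{00}=1$.

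Otherwise choose $i$ with $a=a_i>a_{i+1}$, and put $N=N^{(i)}$. Then $\nu_n(N)=an+b$ for $n\gg0$, and $1\in U_{i+1}$.

Let $Z$ be the summand of $\Sigma$ in auxiliary degree $0$. The cone of $Z^hN\to Z^{h+1}N$ is a summand of $\Sigma^hN^{(i+1)}$, whose growth rate is at most $a_{i+1}<a$. Hence, for each fixed $w$, we have $\nu_n(Z^wN)=an+b$ for $n\gg0$.

The terms of $N$ are finite direct sums of modules $\Sigma^hM$ with $h\le s$. So for each large $n$ there is an $h\le s$ with
$$\nu_n(Z^w\Sigma^hM)\ge an-O(1).$$

Choose $w$ so that $I$ is generated by column-homogeneous elements of $R_1,\dots,R_w$. Then
$$Z^{w'}\Sigma^hM\cong Z^w\Sigma^hM\qquad\text{for all }w'\ge w.$$
Indeed, the relations on the left come from the increasing placements of generators that put only columns of degree $0$ into the middle block of $w'$ columns. A generator uses at most $w$ positions. So the resulting set of polynomials in the outer columns does not depend on $w'\ge w$.

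Take $w'=w+s-h$. Then $Z^w\Sigma^hM$ is isomorphic to a summand of $\Sigma^{w+s}M$, whatever $h$ is. Lemma 4.1 gives $\nu_{n+w+s}(M)\ge an-O(1)$ for all large $n$. This proves (4.4).

It remains to construct $\Pi$. Write $a(\theta)$ for the slope in (4.4). It is a finite pointwise limit of support functions, so it is the support function of a compact convex set $\Pi$. Moreover $a(\theta)\in\theta(\Omega)$ for every $\theta$.

Suppose that $\theta$ is injective on $\Omega$. By continuity there is a $v\in\Omega$ with $a(\theta')=\theta'(v)$ for all $\theta'$ near $\theta$. By convexity, $a(\theta')\ge\theta'(v)$ for all $\theta'$, so $v\in\Pi$. Such $\theta$ are dense, and therefore $\Pi=\operatorname{conv}(\Pi\cap\Omega)$ is a lattice polygon.

Apply (4.4) to finitely many forms whose inequalities cut out $\Pi$. This shows that all nonzero Betti positions lie within bounded distance of $n\Pi$. Then apply (4.4), for each vertex $v$, to a form maximized on $\Pi$ only at $v$. This gives a nonzero Betti position within bounded distance of $nv$. ∎

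## 5. Proof of Theorem D

We repeat Section 4 with $\theta(i,j)=i$ and without truncating column degrees. Thus:

- $\bar A=A$ and $(\Sigma N)_n=N_{1+n}$;
- $\Theta_n$ and $\operatorname{Kos}$ are full Koszul complexes, and $\theta(\Omega)$ means $\{0,\dots,c\}$;
- all modules are $\mathbb N$-graded by total degree, counting shifted columns and the factor $U$, and they need not be finitely generated.

Lemma 4.1 holds in the form
$$\nu_n(\Sigma N)\le\nu_{n+1}(N)\le\nu_n(\Sigma N)+c.$$
For the first inequality, note that the minimal graded free resolution of $\Theta_n\Sigma N$ over $A$ vanishes above homological degree $\nu_{n+1}(N)$.

In Lemma 4.2 there are now infinitely many monomials $w$. However, $w\mid w'$ implies $J^w\subseteq J^{w'}$. By Dickson's lemma and the ascending chain condition, there are only finitely many distinct $J^w$. The filtrations are finite in each degree, so the proof goes through, with degree shifts on the quotients.

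Steps 1, 2 and 4 of Proposition 4.3 are unchanged, except that $T_{f,u}$ now has internal degree $\deg f-\deg u$. The spectral sequence (4.3) consists of modules over the polynomial ring $\mathcal T=k[T_{f,u}]$, where $f$ and $u$ are monomials. We need a new proof of $(*)$.

Let $\bar{\mathcal T}$ be the quotient of $\mathcal T$ by the variables of negative degree and by the relations
$$T_{u,u'}=\delta_{u,u'},\qquad T_{f'f,u'}=\sum_uT_{f'u,u'}T_{f,u}.$$
These relations say that the kernel of the projection $f\mapsto\sum_uT_{f,u}u$ is an ideal of $\bar{\mathcal T}\otimes A$. Call the quotient algebra $B=\bar{\mathcal T}\otimes U$. The projection does not raise degrees in $x$. If a subquotient $G'$ of some $G_n$ is killed by the variables of negative degree, then it is a $\bar{\mathcal T}$-module and $U\otimes G'=B\otimes_{\bar{\mathcal T}}G'$.

Let $\mathfrak p$ be a prime of $\bar{\mathcal T}$, also regarded as a prime of $\mathcal T$, and put $\mathcal O=\bar{\mathcal T}_{\mathfrak p}$. The homogenization $\bigoplus_d\mathcal O\otimes U_{\le d}$ of $B_{\mathfrak p}$ is a graded quotient of $\mathcal O[x,z]$ whose graded pieces are finite free $\mathcal O$-modules. A finite graded free resolution of its fibre over the residue field lifts to $\mathcal O[x,z]$, by Nakayama's lemma in each degree. Setting $z=1$ gives a finite resolution of $B_{\mathfrak p}$ by finite free $\mathcal O[x]$-modules.

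Reduce this resolution modulo $x$ and remove contractible summands. We obtain a minimal bounded complex $K$ of finite free $\mathcal O$-modules such that
$$H\operatorname{Kos}(B_{\mathfrak p}\otimes_{\mathcal O}G')=H(K\otimes_{\mathcal O}G')$$
for every $\mathcal O$-module $G'$. Let $\sigma\in\{-\infty,0,\dots,c\}$ be the top degree of $K$.

Filter any graded subquotient $G'$ of any $G_m$ by the submodules generated in internal degrees at most $j$, for $j=0,1,\dots$. The successive quotients are killed by the variables of negative degree. Therefore
$$H_p\operatorname{Kos}(U\otimes G')_{\mathfrak p}=0\qquad\text{for }p>\sigma.\tag{5.1}$$

Now suppose that $n\ge1$ and $\nu_n>\rho_n+\kappa$. Choose a nonzero $g\in G_{n,\nu_n}$ of least internal degree. Then $\mathcal Tg$ is a $\bar{\mathcal T}$-module. Take $\mathfrak p$ minimal over its annihilator.

Since $g\neq0$ after localization at $\mathfrak p$, the spectral sequence for $n-1$ and (5.1) give $\nu_n\le\nu_{n-1}+\sigma$. In particular $\sigma\ge0$.

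Every element of $\mathfrak p\mathcal O$ acts nilpotently on $(\mathcal Tg)_{\mathfrak p}$. So the finitely many entries of the top differential of $K$ kill a common nonzero element of this module. Hence $H_\sigma\operatorname{Kos}(U\otimes\mathcal Tg)_{\mathfrak p}\ne0$.

By (5.1), applied to $G_{n,\nu_n}/\mathcal Tg$, this group injects into $(E^2_{\sigma,\nu_n})_{\mathfrak p}$. That term is the corner of the localized spectral sequence, so it survives. If $\sigma\ge a'$, we obtain $\nu_{n+1}\ge\nu_n+\sigma$. This proves $(*)$, and with it the growth alternatives of Proposition 4.3.

As in Section 4.3, we obtain an integer $b\in\{0,\dots,c\}$ with $\operatorname{pd}_n\le bn+O(1)$. If $b=0$ we are done. If $b>0$, some $N^{(i)}$ satisfies $\nu_n(N^{(i)})=bn+O(1)$ for $n\gg0$. Its terms are direct sums of degree shifts of the modules $\Sigma^h(R/I)$ with $h\le s$. Hence
$$\max_{0\le h\le s}\operatorname{pd}_{n+h}\ge bn-O(1),$$
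and the theorem follows. ∎
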